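\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}
\newtheorem{exam}[teo]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Co}{\operatorname{Conv}}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}

\title[A short proof of Duarte's theorem]{A short proof of Duarte's theorem on
Nash modification of toric surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Iterating the Nash modification of a toric surface, normal or not, amounts to running a
branching algorithm on finite subsets of $\Z^2$. Duarte proved that every branch selected
by a linear form with integer coefficients reaches a non-singular chart. We give a proof of
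about one page. Its main point is that, after finitely many steps, each change in the
selected vectors is accounted for by an element of one fixed finite set. We also recover
Duarte's bound on the number of steps and his local uniformization theorem.
\end{abstract}

\maketitle


\section*{\large Introduction}

This note concerns the iteration of the Nash modification on toric surfaces, with no
normalization between the steps. The Nash modification of a variety is the closure of the
graph of the map sending a non-singular point to its tangent space. Over $\C$, its iteration
resolves curves, by Nobile (\cite{N}), and the toric surfaces $\{x^py^q=z^r\}$, by Rebassoo
(\cite{R}). Composed with normalization, it resolves normal toric surfaces, by
Gonzalez-Sprinberg (\cite{GS}), and in fact all surfaces, by Spivakovsky (\cite{Sp}).
Gonz\'alez P\'erez and Teissier (\cite{GT}), and Grigoriev and Milman (\cite{GM}), described
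the Nash modification of an arbitrary toric variety in terms of its semigroup. With this
description, Castillo, Duarte, Leyton-\'Alvarez and Liendo (\cite{CDLL1}, \cite{CDLL2})
found varieties of every dimension at least three that the iteration does not resolve, while
Duarte and Snoussi (\cite{DS}) found new families of toric surfaces that it does.

For a surface, one step of the algorithm picks two independent vectors $a$, $b$ in a set
$\xi\subset\Z^2$ of generators of the semigroup and subtracts them from the other
generators. A linear form $L$ with $L(\xi)\geq0$ selects the pairs on which it is smallest.
We will prove the main theorem of Duarte's paper \cite{D}: \emph{if $L\neq0$ has integer
coefficients, then every sequence of choices made by $L$ leads to a semigroup generated by
two elements} (Theorem \ref{t main}). We also obtain his bound on the number of steps
(Theorem \ref{t bound}), and the consequence that he draws for valuations:

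\begin{teo}[Duarte]\label{t unif}
Let $X$ be an affine toric surface with function field $\C(x_1,x_2)$, and let $\nu$ be a
valuation of this field centered on $X$. Assume that $\nu(x_1)=\lambda\nu(x_2)$ holds for no
irrational number $\lambda$. Then, after finitely many Nash modifications, the center of
$\nu$ is a non-singular point.
\end{teo}

The proof in \cite{D} (Sections 2 and 3) takes $L(x,y)=y$ and goes through six auxiliary
statements. It produces a vector $(n,0)$ by analyzing the ties among the values of $L$, and
then vectors $(\lambda,1)$ and $(1,0)$ by variants of Euclid's algorithm. Finally it
computes the iterates explicitly and argues by induction on the number of generators. The
other closely related result is that of \cite{GT}, which gives local uniformization along
monomial valuations of maximal rank in any dimension.

We argue differently. After finitely many steps the chosen pairs $(a_n,b_n)$ are such that
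$a_n$ is a constant vector of $\ker L$ and $L(b_n)$ is constant. Start counting from that
moment. Running the algorithm \emph{backwards}, we show that
$$b_n\neq b_{n-1}\quad\Longrightarrow\quad b_0+b_1+\cdots+b_n\in\xi.$$
Since $\xi$ is finite, $b_n$ is eventually constant, and the theorem follows. The whole
argument is in Lemma \ref{l line} and Sections \ref{s stable} and \ref{s rational}. It
requires no coordinates, greatest common divisors, minimal generating sets or discussion of
ties.

The idea of first reaching $\ker L$ comes from \cite{D}, and that of waiting until
non-increasing invariants become constant is also used in \cite{GT}. Sections \ref{s count}
and \ref{s unif}, on which the termination theorem does not depend, follow the strategy of
the last two sections of \cite{D}. No result of \cite{D} is assumed. We do not treat forms
of irrational slope, for which the question is, as far as we know, still open.


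\section{\large The algorithm}

We first recall the charts of the Nash modification and the way a linear form selects among
them. Write $\N=\Z_{\geq0}$. A \emph{set of monomial exponents} is a finite set
$\xi\subset\Z^2$ with $\Z\xi=\Z^2$ whose convex hull $\Co(\xi)$ does not contain $0$. It
defines the toric surface $X_\xi=\Spec\C[x^\gamma\mid\gamma\in\xi]$. If the semigroup
$\N\xi$ is generated by two elements, then $X_\xi\cong\C^2$.

For linearly independent $a,b\in\xi$, put
$$\xi(a,b):=\{a,b\}\cup\{\gamma-a\mid\gamma\in\xi\setminus\R b,\ \gamma\neq a\}
\cup\{\gamma-b\mid\gamma\in\xi\setminus\R a,\ \gamma\neq b\}.$$
Call the pair \emph{admissible} if $0\notin\Co(\xi(a,b))$. In that case $\xi(a,b)$ is again
a set of monomial exponents. The geometric meaning of this operation, which we need only in
Section \ref{s unif}, is the following.

\begin{pro}[\cite{GM}, Section 4; \cite{GT}, Propositions 32 and 60]\label{p charts}
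The Nash modification of $X_\xi$ is covered by the affine open sets $X_{\xi(a,b)}$, where
$(a,b)$ runs over the admissible pairs.
\end{pro}

Fix a non-zero linear form $L:\R^2\rightarrow\R$ with integer coefficients such that
$L(\xi)\geq0$.

\begin{defi}
As in \cite{D}, the form $L$ \emph{chooses} an admissible pair $(a,b)$ if
$$L(a)=\min L(\xi)\quad\mbox{and}\quad L(b)=\min L(\xi\setminus\R a).$$
A \emph{branch} following $L$ is an infinite sequence $\xi_0=\xi$,
$\xi_{n+1}=\xi_n(a_n,b_n)$, where $(a_n,b_n)$ is any pair chosen by $L$ in $\xi_n$. It
\emph{stops within $N$ steps} if $\N\xi_n$ is generated by two elements for some $n\leq N$.
\end{defi}

\begin{rem}\label{r choice}
An admissible pair with $L(a)\leq L(b)$ is chosen by $L$ if and only if $L(\xi(a,b))\geq0$,
as one reads off from the definition of $\xi(a,b)$. In particular $L(\xi_n)\geq0$ along a
branch, and $L(b_n)>0$ because $a_n$ and $b_n$ are independent.

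A choice always exists, so every finite sequence of choices extends to a branch. Indeed, take
a linear form $L'$ that is positive and injective on $\xi$, order $\xi$ lexicographically by
$(L,L')$, and let $a=\min\xi$ and $b=\min(\xi\setminus\R a)$. Then $(L,L')$ is
lexicographically positive on $\xi(a,b)$, hence on its convex hull.
\end{rem}

Admissibility enters the proof of termination only through the next observation.

\begin{lem}\label{l line}
Let $c\in\{a_n,b_n\}$. If $\lambda c\in\xi_n$ for a real number $\lambda\neq1$, then
$(\lambda-1)c\in\xi_{n+1}$ and $\lambda>1$.
\end{lem}
\begin{proof}
The vector $\lambda c$ is not on the line spanned by the other member of the pair, so
$\xi_{n+1}$ contains $\lambda c-c$. It also contains $c$, and $0\notin\Co(\xi_{n+1})$.
\end{proof}

\begin{rem}
We never discard redundant generators, but doing so would not affect the semigroups that
appear. Indeed, $\N\xi(a,b)$ is generated by $\Gamma=\N\xi$, $(\Gamma\setminus\R b)-a$ and
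$(\Gamma\setminus\R a)-b$, so it depends only on $\Gamma$, $a$ and $b$. Moreover, an
admissible pair lies in every generating set of $\Gamma$: if $a=\gamma+\gamma'$ with
$\gamma,\gamma'\in\Gamma\setminus\{0\}$ and, say, $\gamma\notin\R b$, then $\N\xi(a,b)$
would contain both $\gamma'$ and $\gamma-a=-\gamma'$; likewise for $b$.
\end{rem}


\section{\large The stable case}\label{s stable}

In this section we consider a branch that is \emph{stable}, meaning that there are a vector
$a\in\ker L$ and an integer $h>0$ such that
$$a_n=a\quad\mbox{and}\quad L(b_n)=h\quad\mbox{for all }n\geq0.$$
We follow an element of the branch first forwards and then backwards.

\begin{lem}\label{l forward}
Every $\gamma\in\xi_i$ can be written as
$$\gamma=b_i+b_{i+1}+\cdots+b_{i+k-1}+ma,\qquad k=L(\gamma)/h\in\N,\quad m\in\N.$$
In particular, $b_i-b_{i+1}\in\N a$ for all $i$.
\end{lem}
\begin{proof}
If $L(\gamma)>0$ then $\gamma\notin\R a$, so $\gamma-b_i\in\xi_{i+1}\cup\{0\}$. Go on
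subtracting $b_{i+1},b_{i+2},\ldots$ while the value of $L$ is positive. This value drops by
$h$ each time and is never negative, so after $k=L(\gamma)/h$ subtractions we are left with
some $ma\in\xi_{i+k}\cup\{0\}$, $m\in\R$. By Lemma \ref{l line}, either $m=0$, or $m\geq1$
and $(m-1)a\in\xi_{i+k+1}\cup\{0\}$. Repeating this gives $m\in\N$. For the last assertion,
apply the formula to $b_i\in\xi_{i+1}$.
\end{proof}

\begin{lem}\label{l backward}
If $n\geq1$ and $b_n\neq b_{n-1}$, then $b_0+b_1+\cdots+b_n\in\xi_0$.
\end{lem}
\begin{proof}
Put $s_i=b_i+\cdots+b_n$. We prove that $s_i\in\xi_i$ by descending induction on $i$, the
case $i=n$ being clear. Let $i<n$ and $s_{i+1}\in\xi_{i+1}$. Since $L(s_{i+1})=(n-i)h$ and
$b_n\neq b_{n-1}$, the vector $s_{i+1}$ is neither $a$ nor $b_i$. Hence either
$s_{i+1}+b_i\in\xi_i$, which is what we want, or
$$\gamma:=s_{i+1}+a\in\xi_i\setminus\R b_i.$$
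In the second case Lemma \ref{l forward} gives $\gamma=b_i+\cdots+b_{n-1}+ma$. Comparing the
two expressions for $\gamma$,
$$a=(b_i-b_{i+1})+\cdots+(b_{n-1}-b_n)+ma.$$
Each term on the right belongs to $\N a$, and $b_{n-1}-b_n\neq0$. So all the other terms
vanish, that is, $b_i=\cdots=b_{n-1}$ and $m=0$. But then $\gamma=(n-i)b_i\in\R b_i$, a
contradiction.
\end{proof}

\begin{pro}\label{p stable}
A stable branch stops within $N=\frac1h\max L(\xi_0)-1$ steps.
\end{pro}
\begin{proof}
By Lemma \ref{l backward}, $b_n\neq b_{n-1}$ implies $(n+1)h\leq\max L(\xi_0)$, that is,
$n\leq N$. Thus $b_n=b_N$ for all $n\geq N$, and Lemma \ref{l forward} shows that
$\N\xi_N=\N a+\N b_N$.
\end{proof}

\begin{exam}
Let $\xi=\{(1,0),(0,1),(-2,3),(-7,4)\}$ and $L(x,y)=y$. The branch is stable, with $a=(1,0)$
and
$$b_0=b_1=(0,1),\qquad b_2=(-2,1),\qquad b_3=b_4=\cdots=(-5,1).$$
The two changes correspond to the elements $b_0+b_1+b_2=(-2,3)$ and
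$b_0+b_1+b_2+b_3=(-7,4)$ of $\xi$. Exactly $N=3$ steps are needed.
\end{exam}


\section{\large Rational slope}\label{s rational}

It remains to see that a branch that has not stopped becomes stable.

\begin{teo}[Duarte]\label{t main}
Let $\xi\subset\Z^2$ be a set of monomial exponents and let $L$ be a non-zero linear form
with integer coefficients such that $L(\xi)\geq0$. Along every branch following $L$, some
semigroup $\N\xi_n$ is generated by two elements.
\end{teo}
\begin{proof}
We may assume that every $\xi_n$ has at least three elements. If $L(a_n)>0$, each
$\gamma\in\xi_n\setminus\{a_n,b_n\}$ is replaced in $\xi_{n+1}$ by at most two vectors, on
which $L$ is at most $L(\gamma)-1$. So the positive integer
$$\sum_{\gamma\in\xi_n}3^{L(\gamma)}$$
strictly decreases at such a step. Therefore $L(a_n)=0$ for some $n$.

Since $a_n,b_n\in\xi_{n+1}$, it follows that $L(a_{n+1})=0$, so that
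$\R a_{n+1}=\ker L=\R a_n$, and that $L(b_{n+1})\leq L(b_n)$. By Lemma \ref{l line}, applied
to $a_n\in\xi_{n+1}$, the lattice vector $a_{n+1}$ is equal to $a_n$ or shorter. The same
holds at all later steps. Hence $a_n$ and $L(b_n)$ are eventually constant, and Proposition
\ref{p stable} applies to a tail of the branch.
\end{proof}


\section{\large Counting iterations}\label{s count}

Proposition \ref{p stable} is effective, so to bound the number of steps we only have to
estimate when a branch becomes stable. The quantities we track for this are those of
\cite{D}, Section 4. After rescaling $L$ and changing the basis of $\Z^2$, we can take
$L(x,y)=y$. Let
$$u:=\max\{y\mid(x,y)\in\xi\},\qquad v:=\max\{|x|\mid(x,y)\in\xi\}.$$

\begin{lem}\label{l euclid}
Let $e\in\Z^2$ be primitive and suppose that, for every $n\geq i$, one of $a_n$, $b_n$ lies
on $\R e$. Let $M\in\N$ be such that the integers $m$ with $me\in\xi_i$ and $|m|\leq M$ have
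greatest common divisor $1$. Then $\xi_n$ contains $e$ or $-e$ for some $n$ with
$i\leq n\leq i+M/2$.
\end{lem}
\begin{proof}
We use induction on $M$. Changing the sign of $e$ if necessary, the vector chosen on $\R e$
at step $i$ is $ce$ with $c>0$. By Lemma \ref{l line}, the integers of the statement are
$c<m_1<\cdots<m_s$, and $\xi_{i+1}$ contains $ce$ and all the $(m_j-c)e$. If $c=1$, take
$n=i$. Otherwise $s\geq1$ and $M\geq3$. If $m_1=c+1$, take $n=i+1$. In the remaining case
$c$ and the $m_j-c$ are at most $M-2$ and have greatest common divisor $1$, so the induction
hypothesis applies to $\xi_{i+1}$.
\end{proof}

Say that $\xi_n$ is \emph{split} if all its elements but one lie on a line through the
origin.

\begin{lem}\label{l lattice}
Suppose that no $\xi_n$ with $n<u$ is split. Then $1\in L(\xi_u)$, and $\xi_u\cap\ker L$
generates the group $\Z\times\{0\}$.
\end{lem}
\begin{proof}
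Let $G_n$ be the group generated by the $\gamma\in\xi_n$ with $L(\gamma)\leq u-n$. The
following statement is true for $n=0$:
\begin{itemize}
\item[$(P_n)$] $G_n=\Z^2$ and, if $L(a_n)>0$, then $L(\xi_n)\leq u-n$.
\end{itemize}
Assume $(P_n)$ for some $n<u$, and write $t=u-n$, $a=a_n$, $b=b_n$. Since
$G_n\not\subset\R a$, we have $1\leq L(b)\leq t$. A generator $\gamma\neq a,b$ of $G_n$
yields the generator $\gamma-b$ of $G_{n+1}$ if $\gamma\notin\R a$, and the generator
$\gamma-a$ otherwise. Hence
$$\Z^2=G_{n+1}+\Z a+\Z b.$$
If $L(b)<t$, then $a,b\in G_{n+1}$, so $G_{n+1}=\Z^2$. If moreover $L(a_{n+1})>0$, then
$L(a)>0$ and so $L(\xi_{n+1})\leq t-1$. Thus $(P_{n+1})$ holds.

Suppose that $L(b)=t$. If $L(a)>0$, take $\gamma\neq b$ in $\xi_n\setminus\R a$, which
exists because $\xi_n$ is not split. Then $L(\gamma)=t$, so $\gamma\notin\R b$, and both
$\gamma-a$ and $\gamma-b$ are generators of $G_{n+1}$. In this case, therefore,
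$b-a\in G_{n+1}$ and $L(a_{n+1})=0$. Now, if $t\geq2$ we do have $0<L(a)<t$, since otherwise
$L(G_n)\subset t\Z$. So $a$ and $b-a$ lie in $G_{n+1}$, and $(P_{n+1})$ holds again.

By induction we reach $t=1$. There $L(b)=1$, and $G_u$ contains $a$ or $b-a$ according as
$L(a)=0$ or not. Thus $\Z^2=G_u+\Z b$ with $G_u\subset\ker L$ and $b\in\xi_u$, which proves
the lemma.
\end{proof}

\begin{teo}\label{t bound}
Every branch following $L(x,y)=y$ stops within $2u+2^{u-1}v-1$ steps.
\end{teo}
\begin{proof}
A step does not increase the largest second coordinate, and at most doubles the largest
absolute value of a first coordinate. So for $n\leq u$ all coordinates in $\xi_n$ are
bounded in absolute value by $M=2^uv$.

Suppose that $\xi_i\subset\Z e\cup\{d\}$ for some $i<u$, with $e$ primitive. Every
independent pair consists of $d$ and a multiple of $e$, so this inclusion persists along the
branch. Since $\Z\xi_i=\Z^2$, the set $\xi_i\cap\Z e$ generates $\Z e$. By Lemma
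\ref{l euclid}, some $\xi_n$ with $n<u+M/2$ contains one of $\pm e$. This vector and $d$
generate $\N\xi_n$.

Otherwise, Lemma \ref{l lattice} gives $L(a_n)=0$ and $L(b_n)=1$ for $n\geq u$, and allows us
to apply Lemma \ref{l euclid} to $\xi_u$ and $e=(1,0)$. So one of $\pm e$ lies in some
$\xi_k$ with $u\leq k\leq u+M/2$. By Lemma \ref{l line}, this vector is $a_n$ for all
$n\geq k$. The branch is thus stable from $\xi_k$ on, with $h=1$, and by Proposition
\ref{p stable} it stops within $u-1$ further steps.
\end{proof}


\section{\large Local uniformization}\label{s unif}

We finally deduce Theorem \ref{t unif} from Theorem \ref{t main}. A valuation $\nu$ is
\emph{centered} on an affine variety if it is non-negative on its coordinate ring, and its
\emph{center} is then the prime ideal of functions of positive value. For real $\lambda$, the
equality $\nu(x_1)=\lambda\nu(x_2)$ means that it holds under some embedding of the ordered
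group $\Z\nu(x_1)+\Z\nu(x_2)$ in $\R$.

\begin{lem}\label{l form}
Let $\nu$ be as in Theorem \ref{t unif}. There is a non-zero linear form $L$ with integer
coefficients such that $\nu(x^\gamma)\geq0$ implies $L(\gamma)\geq0$, for all
$\gamma\in\Z^2$.
\end{lem}
\begin{proof}
By hypothesis $\nu(x_1)$ and $\nu(x_2)$ are not both zero, so
$P=\{\gamma\in\Z^2\mid\nu(x^\gamma)>0\}$ contains some $\gamma_0$. As $P$ is closed under
addition and $0\notin P$, we have $0\notin\Co(P)$; here we use that a vanishing convex
combination of lattice points can be taken with rational coefficients. Hence $L(P)\geq0$ for
some real linear form $L\neq0$. If $\nu(x^\gamma)\geq0$, then $k\gamma+\gamma_0\in P$ for all
$k\in\N$, so $L(\gamma)\geq0$.

Thus $\nu(x^\gamma)\mapsto L(\gamma)$ is a well-defined, order-preserving homomorphism. If
$\ker L$ had irrational slope, it would be injective, and we would get
$\nu(x_1)=\lambda\nu(x_2)$ with $\lambda=L(1,0)/L(0,1)\notin\Q$. So a positive multiple of
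$L$ has integer coefficients.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t unif}]
We may assume that $X=X_{\xi_0}$ with $0\notin\Co(\xi_0)$. Indeed, suppose that the semigroup
$\N\xi$ of $X$ has non-zero invertible elements. Then either $X$ is the torus, or these
elements form a group $\Z e$ and $X$ is open in $X_{\xi_0}$, where
$\xi_0=\{e\}\cup(\xi\setminus\R e)$. The Nash modification commutes with restriction to open
sets.

Take $L$ as in Lemma \ref{l form}, so that $L(\xi_0)\geq0$. Suppose that $\nu$ is centered on
a chart $X_{\xi_n}$ of the $n$-th Nash modification of $X$. The Nash modification of
$X_{\xi_n}$ is proper and birational over $X_{\xi_n}$. By the valuative criterion of
properness and Proposition \ref{p charts}, $\nu$ is centered on $X_{\xi_{n+1}}$, where
$\xi_{n+1}=\xi_n(a_n,b_n)$ for some admissible pair, which we order so that
$L(a_n)\leq L(b_n)$. Then $L(\xi_{n+1})\geq0$, so $L$ chooses this pair by Remark
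\ref{r choice}. We obtain in this way a branch following $L$. By Theorem \ref{t main}, one of
the charts $X_{\xi_n}$ is isomorphic to $\C^2$, and it contains the center of $\nu$.
\end{proof}


\begin{thebibliography}{CDLL2}

\bibitem[CDLL1]{CDLL1} F. Castillo, D. Duarte, M. Leyton-\'Alvarez, A. Liendo,
\emph{Nash blowup fails to resolve singularities in dimensions four and higher},
arXiv:2409.19767.

\bibitem[CDLL2]{CDLL2} F. Castillo, D. Duarte, M. Leyton-\'Alvarez, A. Liendo,
\emph{Non-normalized Nash blowup fails to resolve singularities in dimension three},
arXiv:2511.01772.

\bibitem[D]{D} D. Duarte, \emph{Nash modification on toric surfaces}, Rev. R. Acad. Cienc.
Exactas F\'{\i}s. Nat. Ser. A Mat. RACSAM \textbf{108} (2014), 153--171. Section numbers
refer to arXiv:1110.4346.

\bibitem[DS]{DS} D. Duarte, J. Snoussi, \emph{Nash blowups of normal toric surfaces: the case
of one and two segments}, arXiv:2410.15561.

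\bibitem[GM]{GM} D. Grigoriev, P. D. Milman, \emph{Nash resolution for binomial varieties as
Euclidean division. A priori termination bound, polynomial complexity in essential dimension
2}, Adv. Math. \textbf{231} (2012), 3389--3428.

\bibitem[GS]{GS} G. Gonzalez-Sprinberg, \emph{\'Eventails en dimension 2 et transform\'e de
Nash}, Publications du Centre de Math\'ematiques de l'E.N.S. (1977), 1--68.

\bibitem[GT]{GT} P. D. Gonz\'alez P\'erez, B. Teissier, \emph{Toric geometry and the
Semple--Nash modification}, Rev. R. Acad. Cienc. Exactas F\'{\i}s. Nat. Ser. A Mat. RACSAM
\textbf{108} (2014), 1--48.

\bibitem[N]{N} A. Nobile, \emph{Some properties of the Nash blowing-up}, Pacific J. Math.
\textbf{60} (1975), 297--305.

\bibitem[R]{R} V. Rebassoo, \emph{Desingularization properties of the Nash blowing-up
process}, Ph.D. thesis, University of Washington, 1977.

\bibitem[Sp]{Sp} M. Spivakovsky, \emph{Sandwiched singularities and desingularization of
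surfaces by normalized Nash transformations}, Ann. of Math. (2) \textbf{131} (1990),
411--491.

\end{thebibliography}

\end{document}
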